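\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\textbf{Trees with arbitrary height dependent weight}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study critical Bienaym\'e-Galton-Watson trees of size $N$ whose weight is multiplied by a non-negative function of the height $h$, possibly depending on $N$. For offspring distributions of finite variance, we prove that the local limit is Kesten's tree if and only if $N^{1/3}\ll h\ll N$ in probability. No regularity of the weight is required, so the height may even be prescribed exactly. We also find the corresponding window in the stable case. For weights whose successive ratios tend to $1$, such as $h^\alpha$, we show that the limit is Kesten's tree for every critical offspring distribution. This answers, for critical trees, a question of Durhuus and \"Unel.
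\end{abstract}

\tableofcontents

\section{Introduction}

Near its root, a large critical Bienaym\'e-Galton-Watson (BGW) tree retains little memory of how it was made large. Conditioning on the height \cite{K86}, on the size \cite{Ken,AP,J12} or on the number of vertices with prescribed degrees \cite{AD} leads to the same local limit, a tree with a single spine known as Kesten's tree. For the geometric offspring distribution, which makes all planar trees of a given size equally likely, this limit is the Uniform Infinite Planar Tree (UIPT).

Less is known when size and height are constrained together. Durhuus and \"Unel \cite{DU1} gave each planar tree of size $N$ and height $h$ the weight $h^\alpha$ and proved that the limit is the UIPT for every real $\alpha$. In \cite{DU2} they found other limits for the weights $e^{-\lambda h}$ with fixed $\lambda\neq0$. For $\lambda>0$ one obtains a tree with many spines, which also occurs in \cite{ABD}. Addario-Berry, Corsini, Maitra and \"Unel \cite{ACMU} allowed $\lambda=\lambda_N>0$ to vary. Among many other results, they obtained sharp asymptotics for the number of planar trees of bounded height and showed that the limit is the UIPT when $\lambda_N\to0$. These three papers concern the geometric distribution, for which the generating function at fixed height is explicit. Whether other BGW trees behave in the same way was left open in \cite[section 5]{DU1}, already for the weight $h^\alpha$. For simply generated trees satisfying analyticity assumptions, enumeration by size and height was carried out in \cite{FGOR} when $h$ is within a factor of order $\sqrt{\log N}$ of $\sqrt N$, and when $h$ is proportional to $N$.

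Here we determine all height dependent weights that lead to Kesten's tree. Take a critical offspring distribution of finite variance, and multiply the weight of each tree of size $N$ by an arbitrary factor $f_N(h)\geq0$. Our main result, Theorem \ref{thm:main}, states that the local limit is Kesten's tree \emph{if and only if}
$$
h/N^{1/3}\to\infty\quad\text{and}\quad h/N\to0\qquad\text{in probability}.
$$
In particular, a tree conditioned to have exactly $N$ vertices and height exactly $h$ converges to Kesten's tree precisely when $N^{1/3}\ll h\ll N$. The theorem also covers distributions attracted to a stable law of index $\gamma\in(1,2]$, where the exponent $\frac13$ becomes $\frac{\gamma-1}{2\gamma-1}$. For regular weights, criticality alone suffices. By Corollary \ref{cor:regular}, the limit is Kesten's tree for any weight with $f(h+1)/f(h)\to1$, and for $e^{-\lambda_Nh}$ with $\lambda_N$ of either sign this happens exactly when $\lambda_N\to0$.

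Instead of computing partition functions, we compare them by moving subtrees around. Some ingredients are borrowed. Deducing a ratio limit theorem from the exchange of two patterns goes back to Kesten's work on self-avoiding walks \cite{K63}, and counting subtrees as patterns in an i.i.d.\ sequence is standard, see \cite{J16}. The reduction of local convergence to ratio limits follows \cite{AD}, and as in \cite{DU1} we only need lower bounds that add up to one. The main new step is the comparison of neighbouring heights. The intuition is that a tree with $h\ll\sqrt N$ has about $N/h^2$ branches of height comparable to $h$, each ending exactly at the top level with probability of order $1/h$. Thus a single branch should determine the height when $N\ll h^3$.

Section \ref{sec:2} introduces the measures and a convergence criterion. Section \ref{sec:3} establishes bounds and ratio limits for the partition functions, with one construction postponed to the appendix. The local limit theorems are proved in section \ref{sec:4}, and section \ref{sec:5} lists what remains open.

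\section{Preliminaries}\label{sec:2}

Let $\cT$ be the set of locally finite rooted planar trees. For $T\in\cT$, we write $|T|$ for the number of vertices, $h(T)$ for the height, and $B_r(T)$ for the part of $T$ at height at most $r$. A \emph{subtree} always means the tree $T_u$ formed by a vertex $u$ and all its descendants. The countably many sets $\{T\mid B_r(T)=T_0\}$ are called \emph{balls}. They are open and closed in the local topology, and weak convergence to a probability measure is equivalent to convergence on every ball. We use the following counts:
\begin{itemize}
\item $G_k$ and $L_k$ are the numbers of vertices and of leaves at height $k$, and $L_{\leq k}=L_0+\dots+L_k$;
\item $X_m$ is the number of vertices $u$ with $h(T_u)=m$;
\item $Y_k$ is the number of vertices $u$ at height $k$ such that $T_u$ reaches the top level $h(T)$.
\end{itemize}
Distinct subtrees of equal height are disjoint. Moreover, $X_0$ is the number of leaves, $X_m$ is non-increasing in $m$, and $Y_k$ is non-decreasing for $k\leq h(T)$.

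Throughout, $(p_k)_{k\geq0}$ is an offspring distribution with mean $1$, with $p_1<1$, and with generating function $g$. Fix $k_*\geq2$ with $p_{k_*}>0$, and let $d=\gcd\{k\geq1\mid p_k>0\}$. The BGW measure $\PP$ gives a finite tree the weight $w(T)=\prod_up_{k_u}$, where $k_u$ is the number of children of $u$. Only trees of positive weight are considered. Their sizes are congruent to $1$ modulo $d$, and all large such integers occur. We always assume $N\equiv1$ modulo $d$. Put
$$
Z_{N,h}=\PP(|T|=N,\ h(T)=h),\qquad F_{N,h}=\sum_{j\leq h}Z_{N,j},\qquad Z_N[f]=\sum_hf(h)Z_{N,h}.
$$
Given functions $f_N\geq0$ with $Z_N[f_N]>0$, the measures of interest are
\begin{equation}\label{eq:muN}
\mu_N(T)=\frac{w(T)f_N(h(T))}{Z_N[f_N]},\qquad |T|=N.
\end{equation}
When $f_N$ is the indicator of a single height $h$, we write $\mu_{N,h}$ for this measure and $\EE_{N,h}$ for its expectation. After deletion of the root edge, the model of \cite{DU1} is the case $p_k=2^{-k-1}$, $f_N(h)=(h+1)^\alpha$.

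A \emph{trunk} $t$ of length $r\geq1$ is a finite tree with a marked leaf at height $r$. The marked leaf is omitted when computing $|t|$ and $w(t)$. For each $r$, all large multiples of $d$ occur as sizes of trunks of length $r$. A trunk of length $1$ is called a \emph{block}. Criticality and $\EE|T|=\infty$ give
\begin{equation}\label{eq:blocks}
\sum_{b\text{ block}}w(b)=\sum_kkp_k=1,\qquad\sum_{b\text{ block}}|b|\,w(b)=\infty.
\end{equation}
\emph{Kesten's tree} is built from independent blocks of law $w$ by grafting each one on the marked leaf of its predecessor. Its law $\mu$ satisfies
\begin{equation}\label{eq:kesten}
\mu(B_r(T)=T_0)=G_r(T_0)\,\PP(B_r(T)=T_0).
\end{equation}
Let $\cT(t)$ be the set of trees of height greater than $h(t)$ that arise by grafting a tree on the marked leaf of $t$. If $t$ has length $r$ and $h>h(t)$, then
\begin{equation}\label{eq:trunk}
\mu_{N,h}(\cT(t))=w(t)\,\frac{Z_{N-|t|,h-r}}{Z_{N,h}}.
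\end{equation}
The following is a version of the criterion in \cite{AD}.

\begin{lem}\label{lem:crit}
Probability measures $\nu_N$ on $\cT$ converge weakly to $\mu$ if and only if $\liminf\nu_N(\cT(t))\geq w(t)$ for every trunk $t$. In that case $\nu_N(\cT(t))\to w(t)$.
\end{lem}

\begin{proof}
The set $\cT(t)$ is open and closed and has $\mu$-measure $w(t)$, so weak convergence implies $\nu_N(\cT(t))\to w(t)$. For the converse, fix the length $r$. The sets $\cT(t)$ are disjoint, since the marked leaf is the vertex at height $r$ with the highest subtree. Also $B_r(T)=B_r(t)$ on $\cT(t)$. Fatou's lemma therefore gives $\liminf\nu_N(B_r(T)=T_0)\geq\mu(B_r(T)=T_0)$ for all $T_0$. As the right-hand sides sum to $1$, these probabilities converge.
\end{proof}

Next, set
$$
Q_m=\PP(h(T)\geq m),\qquad q_m=\PP(h(T)=m),\qquad v_m=m/Q_m.
$$
Clearly $v_m\leq(m/n)v_n$ for $m\leq n$. The main theorem assumes the doubling condition
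\begin{equation}\label{D}
\kappa:=\inf_{m\geq1}Q_{2m}/Q_m>0.\tag{D}
\end{equation}
It holds if the variance $\sigma^2$ is finite, because then $mQ_m\to2/\sigma^2$ \cite{KNS}. It also holds if
\begin{equation}\label{eq:stable}
g(x)=x+(1-x)^\gamma\Lambda(1-x),\qquad1<\gamma\leq2,
\end{equation}
with $\Lambda$ slowly varying at $0$. Indeed, in this case $(\gamma-1)mQ_m^{\gamma-1}\Lambda(Q_m)\to1$ by \cite{Sl}, so $Q_m$ is regularly varying with index $-1/(\gamma-1)$.

Below, $c$ and $C$ are positive constants whose values may change. The sequence $q_m=g(1-Q_m)-1+Q_m$ is non-increasing, whence $mq_m\leq2Q_{\lceil m/2\rceil}$. Thus \eqref{D} implies
\begin{equation}\label{eq:Dcons}
Q_m\geq cm^{-C},\qquad v_{2m}\leq Cv_m,\qquad q_m\leq C/v_m.
\end{equation}
Limits are taken along sequences of pairs $(N,h)$ with $N\to\infty$, and we abbreviate
$$
K=N/v_h.
$$
The relevant window of heights will be
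\begin{equation}\label{W}
\frac hN\to0\qquad\text{and}\qquad\frac Kh=\frac{NQ_h}{h^2}\to0.\tag{W}
\end{equation}
Under \eqref{D}, this condition is unaffected by bounded shifts of $N$ and $h$, and it implies $\log N=O(\log h)$.

Two elementary tools will be used repeatedly. First, listing the numbers $k_u$ in depth-first order encodes a finite tree by a word. The subtrees of $T$ correspond exactly to those segments of its word that are themselves words of trees. Under $\PP$, the word is an initial segment of an i.i.d.\ sequence $\xi_1,\xi_2,\dots$ of law $p$, and the whole sequence encodes a succession of independent BGW trees.

Second, if $\ell$ is a leaf outside $T_u$, we may \emph{move $T_u$ to $\ell$}: the vertex $u$ becomes a leaf and $T_u$ is grafted on $\ell$. This preserves the size, the weight and the number of leaves. It can be undone if $u$ and $\ell$ are known.

\section{Partition functions}\label{sec:3}

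\subsection{Basic estimates}

We begin with three deviation bounds for the unconditioned tree. Let $n_A(T)$ be the number of subtrees of $T$ equal to $A$.

\begin{lem}\label{lem:dev}
\begin{itemize}
\item[a)] For every finite tree $A$ and $\epsilon>0$ there is $c>0$ such that, for large $N$,
$$\PP\big(|T|=N,\ |n_A-Nw(A)|>\epsilon N\big)\leq e^{-cN}.$$
\item[b)] For integers $x\geq1$ we have $\PP(|T|=N,\ X_m\geq x)\leq(eNq_m/x)^x$.
\item[c)] For $1\leq s\leq h$ and $n>0$ we have $\PP(h(T)\leq h,\ G_{h-s+1}+\dots+G_h\geq n)\leq e^{-n/(2v_s)}$.
\end{itemize}
\end{lem}

\begin{proof}
a) The number of occurrences of the word of $A$ in $\xi_1,\dots,\xi_N$ has mean $Nw(A)+O(1)$, and it changes by at most $|A|$ when one letter is changed. Apply the bounded differences inequality.

b) On this event, $\xi_1,\dots,\xi_N$ contains $x$ disjoint words of trees of height $m$. For each of the $\binom Nx$ choices of starting points, this has probability at most $q_m^x$.

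c) Let $x=1+1/v_s$ and $y_j=\EE[x^{|T|};h(T)<j]$, so that $y_0=0$ and $y_{j+1}=xg(y_j)$. On $[0,1]$ the function $g$ is increasing, $1$-Lipschitz and at most $1$, and $g(1-Q_j)=1-Q_{j+1}$. By induction,
$$y_j\leq1-Q_j+j/v_s\leq1\qquad\text{for }j\leq s.$$
Conditioning on generation $h-s+1$ gives $\EE[x^{G_{h-s+1}+\dots+G_h};h(T)\leq h]\leq1$. Now use Markov's inequality and $\log x\geq1/(2v_s)$.
\end{proof}

To use these bounds after conditioning, we need lower bounds on the partition functions. They rest on the next lemma. A \emph{scale} means a power of two that is at least $s_0$, where $s_0\geq4$ is the power of two provided by the lemma.

\begin{lem}\label{lem:scale}
Assume \eqref{D}. There exist $a\in(0,1)$ and $s_0$, with $Q_{s_0}\leq a/2$, such that the following hold for every scale $s$.
\begin{itemize}
\item[a)] Let $\cG_s$ be the event that $a\leq Q_sG_s\leq1/a$, that $G_0+\dots+G_{s-1}\leq v_s/a$, and that at least $av_s$ leaves have height in $[s/4,s/2)$. Then $\PP(\cG_s)\geq aQ_s$.
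\item[b)] Let $\cA\subset\{h(T)\geq s\}$ and $0\leq k\leq z$. Among $z$ independent BGW trees, the probability that exactly $k$ belong to $\cA$, while the others have height less than $s$ and total size at most $4zs$, is at least $\frac12\binom zk\PP(\cA)^ke^{-2zQ_s}$.
\item[c)] Let $\cR_s$ consist of the trees in $\cG_s$ of height less than $2s$ and size at most $5v_s/a$. Then $\PP(\cR_s)\geq cQ_s$, with $c$ independent of $s$.
\end{itemize}
\end{lem}

\begin{proof}
a) We have
$$\kappa Q_s\leq Q_{2s}\leq\EE\min(1,Q_sG_s)\leq aQ_s+\PP(Q_sG_s\geq a).$$
Since $\EE G_k=1$, each of the two upper bounds in the definition of $\cG_s$ fails with probability at most $aQ_s$.

Put $\beta=\kappa^4/8$. Suppose that $G_s>0$ and that fewer than $\beta v_s$ vertices have height in $[s/4,s/2)$. Then $1\leq G_k\leq4\beta/Q_s$ for some $k$ in this range. By the Markov property at the first such $k$, this scenario has probability at most
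$$Q_{s/4}\cdot\frac{4\beta}{Q_s}\cdot Q_{s/2}\leq\frac\kappa2Q_s.$$
If instead there are at least $\beta v_s$ such vertices, examine the first $\lceil\beta v_s\rceil$ of them in breadth-first order. The probability that they exist and include fewer than $p_0\beta v_s/2$ leaves is at most $e^{-cv_s}=o(Q_s)$. With $a=\min(\kappa/10,p_0\beta/2)$ we get $\PP(\cG_s)\geq(\kappa/2-3a-o(1))Q_s\geq aQ_s$ for large $s$.

b) Since $Q_s\leq\frac12$, we have $(1-Q_s)^{z-k}\geq e^{-2zQ_s}$ and $\EE[|T|\mid h(T)<s]\leq2s$. The factor $\frac12$ comes from Markov's inequality for the total size.

c) The event $\cG_s$ depends only on $B_s(T)$. Apply b) with $k=0$ to the $G_s\leq1/(aQ_s)$ subtrees rooted at height $s$.
\end{proof}

The resulting lower bounds are proved in the appendix.

\begin{prop}\label{prop:lower}
Assume \eqref{D}. There is a constant $C$, depending only on $p$, with the following properties.
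\begin{itemize}
\item[a)] For large $N$ and $2\log_2N\leq h\leq N$, we have $F_{N,h}\geq e^{-C(K+\log^2N)}$.
\item[b)] If \eqref{W} holds, then $Z_{N,h}=e^{-o(h)}$. If moreover $K\geq\sqrt h$, then eventually $Z_{N,h}\geq e^{-CK}$.
\end{itemize}
\end{prop}

\subsection{Ratio asymptotics}

Changing the size is easy and does not require \eqref{D}.

\begin{lem}\label{lem:size}
If $0\leq f_N\leq1$ and $Z_N[f_N]=e^{-o(N)}$, then $Z_{N+n}[f_N]/Z_N[f_N]\to1$ for every $n\in d\ZZ$.
\end{lem}

\begin{proof}
Take two trees whose sizes differ by $n$, and graft each on a fixed block that is higher than both. This gives trees $A,B$ of equal height with $|B|-|A|=n$. Replacing a subtree $A$ by $B$ does not change the height of the whole tree, so
$$
\sum_{|T|=N}w(T)f_N(h(T))\frac{n_A(T)}{w(A)}=\sum_{|T|=N+n}w(T)f_N(h(T))\frac{n_B(T)}{w(B)}.
$$
Divide by $N$ and apply Lemma \ref{lem:dev} a) to both sides. For each $\epsilon>0$ we get
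$$(1+O(\epsilon))Z_N[f_N]=(1+O(\epsilon))Z_{N+n}[f_N]+O(e^{-cN})$$
with $c=c(\epsilon)>0$. The last term is $o(Z_N[f_N])$.
\end{proof}

Before changing the height, we show that it is attained by a single branch.

\begin{lem}\label{lem:top}
Under \eqref{D} and \eqref{W}, we have $\EE_{N,h}[Y_{\lfloor h/2\rfloor}]\to1$.
\end{lem}

\begin{proof}
Let $1\leq m\leq h/4$ and $1\leq D\leq N$. Put $k_0=h-2m$ and $\cE=\{Y_{k_0}\geq2,\ L_{\leq k_0}\geq D\}$. We first prove that
\begin{equation}\label{eq:switch}
m\,\EE_{N,h}[Y_{k_0};\cE]\leq\big(1+\log(N/D)\big)\,\EE_{N,h}[X_m].
\end{equation}
Consider triples $(T,u,\ell)$, where $T\in\cE$ has size $N$ and height $h$, the vertex $u$ is counted by $Y_k$ for some $k\in(k_0,k_0+m]$, and $\ell$ is a leaf at height at most $k$. Give such a triple the mass $w(T)/L_{\leq k}(T)$. As $Y_k\geq Y_{k_0}$, the total mass is at least $Z_{N,h}$ times the left-hand side of \eqref{eq:switch}.

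Move $T_u$ to $\ell$. The new tree $T'$ still has height $h$, because $Y_k\geq2$ and $T_u$ has not moved up. For a vertex $x$ of $T'$, let $\cL(x)$ be the set of leaves outside $T'_x$ at height at most $h-h(T'_x)$. Let $\partial\cL(x)$ consist of those at exactly this height. Since $h(T'_\ell)=h-k\geq m$, we have
$$u\in\partial\cL(\ell),\qquad|\cL(\ell)|=L_{\leq k}(T)\geq D.$$
Hence the triples leading to a given $T'$ have total mass at most
\begin{equation}\label{eq:chain}
w(T')\sum_{x:\ h(T'_x)\geq m,\ |\cL(x)|\geq D}\frac{|\partial\cL(x)|}{|\cL(x)|}.
\end{equation}
If $h(T'_x)>m$, define the successor $x'$ of $x$ to be its leftmost child with a highest subtree. This partitions the vertices with $h(T'_x)\geq m$ into $X_m(T')$ chains. Since $\cL(x)\subset\cL(x')\setminus\partial\cL(x')$,
$$\frac{|\partial\cL(x')|}{|\cL(x')|}\leq1-\frac{|\cL(x)|}{|\cL(x')|}\leq\log\frac{|\cL(x')|}{|\cL(x)|}.$$
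In each chain, bound the first term that occurs in \eqref{eq:chain} by $1$ and let the others telescope. The chain contributes at most $1+\log(N/D)$, which proves \eqref{eq:switch}. It follows that
\begin{equation}\label{eq:Ybound}
0\leq\EE_{N,h}[Y_{\lfloor h/2\rfloor}]-1\leq\frac{1+\log(N/D)}m\,\EE_{N,h}[X_m]+N\mu_{N,h}(L_{\leq k_0}<D).
\end{equation}
By passing to subsequences, it suffices to treat two cases.

\medskip\noindent\underline{$K\leq\sqrt h$:}\; Take $m=\lfloor h/4\rfloor$ and $D=1$. Following the leftmost path from the root shows that $\PP(L_{\leq k_0}=0)\leq(1-p_0)^{h/2}$. Next, fix $\epsilon>0$ and let $x=\lceil\epsilon h/\log N\rceil$. We have $Nq_m\leq C\sqrt h$ and $\log N=O(\log h)$, so for large $N$ Lemma \ref{lem:dev} b) gives
$$\PP(|T|=N,\ X_m\geq x)\leq h^{-x/3}\leq e^{-c\epsilon h}.$$
Since $Z_{N,h}=e^{-o(h)}$, both events have $\mu_{N,h}$-probability $o(1/N)$. The right-hand side of \eqref{eq:Ybound} is thus at most $4\epsilon+o(1)$.

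\medskip\noindent\underline{$K\geq\sqrt h$:}\; Now $Z_{N,h}\geq e^{-C_1K}$ for a constant $C_1$, and $\log N\ll K\ll N$. Take $D=p_0N/4$ and $m=\lfloor\delta h\rfloor$ with $\delta\leq\frac14$. If $L_{\leq k_0}<D$, then either there are fewer than $p_0N/2$ leaves, or at least $p_0N/4$ vertices lie above height $k_0$. By Lemma \ref{lem:dev} a) and c), and since $v_{2m}\leq2\delta v_h$,
$$\mu_{N,h}(L_{\leq k_0}<D)\leq e^{C_1K}\big(e^{-cN}+e^{-p_0K/(16\delta)}\big).$$
Fix $\delta$ so small that this is $o(1/N)$. Then $Nq_m=O(K)$, and Lemma \ref{lem:dev} b), with $x$ a large multiple of $K$, gives $\EE_{N,h}[X_m]=O(K)$. The right-hand side of \eqref{eq:Ybound} is therefore $O(K/h)+o(1)$, which tends to $0$.
\end{proof}

\begin{prop}\label{prop:height}
Under \eqref{D} and \eqref{W}, we have $\liminf Z_{N,h-1}/Z_{N,h}\geq1$.
\end{prop}

\begin{proof}
Let $1\leq k\leq n:=\lfloor h/2\rfloor$. Suppose that $T$ has size $N$, height $h$ and $Y_n=1$, and let $u$ be the unique vertex counted by $Y_k$. Moving $T_u$ to a leaf $\ell$ at height $k-1$ gives a tree $T'$ of height exactly $h-1$. In $T'$, the vertex $\ell$ is counted by $Y_{k-1}$, and $u$ is one of the $L_k(T)+1$ leaves at height $k$ outside $T'_\ell$. Giving $(T,\ell)$ the mass $w(T)/(L_k(T)+1)$, we obtain
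$$
Z_{N,h}\,\EE_{N,h}\Big[\frac{L_{k-1}}{L_k+1};\,Y_n=1\Big]\leq Z_{N,h-1}\,\EE_{N,h-1}[Y_{k-1}]\leq Z_{N,h-1}\,\EE_{N,h-1}[Y_{n-1}].
$$
The $n$ ratios $(L_{k-1}+1)/(L_k+1)$ have product at least $1/N$, hence arithmetic mean at least $N^{-1/n}$. Averaging over $k$ yields
$$
\frac{Z_{N,h-1}}{Z_{N,h}}\,\EE_{N,h-1}[Y_{n-1}]\geq N^{-1/n}\mu_{N,h}(Y_n=1)-\EE_{N,h}[S],\qquad S=\frac1n\sum_{k=1}^n\frac1{L_k+1}.
$$
Here $N^{-1/n}\to1$. In view of Lemma \ref{lem:top}, it remains to show that $\EE_{N,h}[S]\to0$.

Fix $\epsilon>0$ and an integer $M\geq1/(p_0\epsilon)$. Under $\PP$ and given $B_k(T)$, the variable $L_k$ is binomial with parameters $G_k$ and $p_0$. The conditional mean of $1/(L_k+1)$ is therefore at most $\min(1,1/(p_0G_k))$. By Azuma's inequality,
$$S\leq\epsilon+\frac1n\sum_{k=1}^n\min\Big(1,\frac1{p_0G_k}\Big)$$
outside an event of $\PP$-probability at most $e^{-cn}$. Each generation with $1\leq G_k\leq M$ is the last one with conditional probability at least $p_0^M$. So there are at most $\epsilon n$ such generations, outside another event of probability at most $e^{-cn}$. If $h(T)=h$ and neither exception occurs, then $S\leq3\epsilon$. Since $S\leq1$ and $Z_{N,h}=e^{-o(h)}$, the claim follows.
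\end{proof}

We turn to the converse. Call a sequence of pairs $(N,h)$ \emph{flat} if $h\to\infty$ and
\begin{equation}\label{eq:flat}
Z_{N+n,h+j}/Z_{N,h}\to1\qquad\text{for all }n\in d\ZZ,\ j\in\ZZ.
\end{equation}
By \eqref{eq:trunk} and Lemma \ref{lem:crit}, $\mu_{N,h}\to\mu$ along every flat sequence.

\begin{prop}\label{prop:flat}
Under \eqref{D}, every flat sequence satisfies \eqref{W}.
\end{prop}

\begin{proof}
\underline{Step 1: $h/N\to0$.}\; The path from the root to the leftmost highest vertex cuts a tree of size $N$ and height $h$ into blocks $b_0,\dots,b_{h-1}$ of total size $N-1$. Fix a block $b$ and let $k<h-h(b)$. In a tree of size $N-|b|$ and height $h-1$, insert $b$ at height $k$ of this path. This is an injective map into the trees of size $N$ and height $h$ with $b_k=b$. Thus
$$\mu_{N,h}(b_k=b)\geq w(b)\,Z_{N-|b|,h-1}/Z_{N,h}=w(b)(1+o(1)),$$
uniformly in $k$. Multiplying by $|b|$ and summing, we get $\liminf N/h\geq\sum_b|b|w(b)$, which is infinite by \eqref{eq:blocks}.

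\medskip\noindent\underline{Step 2: eventually $h>2\log_2N$.}\; Suppose that $h\leq2\log_2N$ along a subsequence. Every tree of size $N$ and height $h$ has $X_0\geq N/(h+1)$, so $h/X_0\to0$ uniformly.

Fix $m\geq1$, and consider the event that the first child $u$ of the root has $h(T_u)=m$. Its $\mu$-probability is $\sum_{k\geq1}(k-1)p_kq_m=p_0q_m$. Since $\mu_{N,h}\to\mu$, its $\mu_{N,h}$-probability tends to $p_0q_m$, and $|T_u|$ is tight on this event. Move $T_u$ to any leaf $\ell$ outside it, giving each choice the mass $w(T)/X_0$. The new tree has height between $h$ and $h+m$. If its height is $h$, there are at most $X_m$ possibilities for $\ell$. Otherwise $\ell$ is determined, as the ancestor at distance $m$ of the highest vertices. Hence
$$p_0q_m+o(1)\leq\EE_{N,h}\Big[\frac{X_m}{X_0}\Big]+\frac{h+1}N\sum_{j=1}^m\frac{Z_{N,h+j}}{Z_{N,h}},$$
and flatness gives
\begin{equation}\label{eq:fringe}
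\liminf\EE_{N,h}[X_m/X_0]\geq p_0q_m.
\end{equation}

Now take any $T$ of size $N$ and height $h$, and a leaf $\ell$, at height $k$ say. Write $h+1-k=m_1+(j-1)m$ with $1\leq m_1\leq m$, so that $j\leq J:=\lceil(h+1)/m\rceil$. Choose a sequence of $j$ distinct subtrees of height $m$ not containing $\ell$. There are at least $(X_m-J)_+^j$ choices. Replace the first by its leftmost subtree of height $m_1$. Move this one to $\ell$, and move each of the others in turn to the leftmost highest vertex of its predecessor.

The resulting tree has height $h+1$, and all its highest vertices lie in the last piece. The original data can be recovered from this tree, the number $k$, and the sequence of $j$ leaves left behind. Giving each choice the mass $w(T)X_0^{-j}$, we find for large $N$ that
$$
(h+1)\frac{Z_{N,h+1}}{Z_{N,h}}\geq\EE_{N,h}\Big[X_0\Big(\frac{(X_m-J)_+}{X_0}\Big)^J\Big]\geq\frac N{h+1}\Big(\frac{p_0q_m}2\Big)^J,
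$$
by Jensen's inequality and \eqref{eq:fringe}. Insert $N\geq2^{h/2}$, take $h$-th roots and let $h\to\infty$. We obtain $p_0q_m/2\leq2^{-m/2}$ for every $m\geq1$, contradicting the polynomial lower bound on $Q_m$ in \eqref{eq:Dcons}.

\medskip\noindent\underline{Step 3: $K/h\to0$.}\; Suppose that $K/h$ is bounded below by a positive constant along a subsequence. Then $N=Kv_h$ is bounded by a power of $K$. By Step 2 and Proposition \ref{prop:lower} a), $F_{N,h}\geq e^{-C_1K}$ for a constant $C_1$.

For a scale $s$, apply Lemma \ref{lem:scale} b) and c) with $\cA=\cR_s$, $k=1$ and $z=\lceil1/Q_s\rceil$. They show that a segment of $(\xi_i)$ of length $\lceil13v_s/a\rceil$ contains the word of a tree in $\cR_s$ with probability bounded below uniformly in $s$. Cut $\xi_1,\dots,\xi_N$ into such segments and use Chernoff's bound. We get $c_1>0$, independent of $s$, such that for $N/v_s$ large
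$$\PP\big(|T|=N,\ T\text{ does not have }c_1N/v_s\text{ disjoint subtrees in }\cR_s\big)\leq e^{-c_1N/v_s}.$$
Let $s$ be the scale in $(\delta h/2,\delta h]$, where $\delta\leq\frac14$. Call $T$ \emph{good} if it has the indicated number of disjoint subtrees at both scales $s$ and $2s$. Since $N/v_{2s}\geq K/(2\delta)$, we can fix $\delta$ so small that the trees of size $N$ which are not good have total weight $o(F_{N,h})$. From now on, constants may depend on $\delta$. By the definition of $\cR_s$ and $\cR_{2s}$, a good tree has two properties.
\begin{itemize}
\item[(i)] For each leaf $\ell$, at least $cN$ leaves $\ell'$ have an ancestor $u$ at distance $s/4$ with $h(T_u)<2s$ and $\ell\notin T_u$.
\item[(ii)] $X_m\geq cK$ for all $m\leq2s$.
\end{itemize}

Define
$$W_k=\frac1{NF_{N,h}}\sum_{|T|=N,\ h(T)\leq h}w(T)L_k(T),\qquad U(k)=\sum_{j\geq k}W_j,$$
and let $W'_k$ be the contribution of good trees to $W_k$. Then $\sum_k(W_k-W'_k)=o(1)$, and $U(0)\geq c$ by (i).

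Suppose that $\ell$ in (i) is at height $k\leq h-2s$. Moving $T_u$ to $\ell$ keeps the height of the tree at most $h$ and brings $\ell'$ to height $k+s/4$. Given the new tree and $\ell'$, the vertex $\ell$ is determined and there are at most $N$ choices for $u$. Hence $W_{k+s/4}\geq cW'_k$. With $k_1=h-2s+1$, this gives
$$U(k)\leq U(k_1)+C\,U(k+s/4)+o(1),\qquad k\geq0.$$
Since $U(k)=0$ for $k>h$ and $h/s$ is bounded, a bounded number of iterations yields $U(0)\leq CU(k_1)+o(1)$. Consequently $\sum_{k\geq k_1}W'_k\geq c$ for large $N$.

Finally, let $\ell$ be a leaf at height $k\geq k_1$ in a good tree of height at most $h$. By (ii), at least $cK-1$ subtrees of height $h+1-k$ do not contain $\ell$. Moving one of them to $\ell$ produces a tree of height $h+1$. In that tree $\ell$ is one of the $h+1$ ancestors of the leftmost highest vertex, and there are at most $N$ choices for the leaf left behind. Therefore
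$$(h+1)N\,Z_{N,h+1}\geq cK\cdot NF_{N,h},$$
so $F_{N,h}/Z_{N,h+1}$ stays bounded. But \eqref{eq:flat} implies that this ratio tends to infinity. This contradiction completes the proof.
\end{proof}

\section{Local limit}\label{sec:4}

We first treat regular weights, for which \eqref{D} is not needed. Multiplying $f_N$ by a constant does not affect $\mu_N$, so we may assume $f_N\leq1$.

\begin{thm}\label{thm:regular}
Let $p$ be any offspring distribution with mean $1$ and $p_1<1$. Assume that $0\leq f_N\leq1$ and $Z_N[f_N]=e^{-o(N)}$. Assume also that for every $\epsilon>0$ there is $M$ such that
$$f_N(h+1)\geq(1-\epsilon)f_N(h)\qquad\text{whenever }M\leq h\leq N-2.$$
Then $\mu_N$ converges weakly to $\mu$.
\end{thm}

\begin{proof}
Let $t$ be a trunk of length $r$, let $0<\epsilon<1$, and take $M>h(t)$ as in the hypothesis. Then
$$
\mu_N(\cT(t))\geq\frac{w(t)}{Z_N[f_N]}\sum_{h>M}f_N(h+r)Z_{N-|t|,h}\geq w(t)(1-\epsilon)^r\,\frac{Z_{N-|t|}[f_N]-F_{N-|t|,M}}{Z_N[f_N]}.
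$$
Lemma \ref{lem:dev} a), applied to a tree $A$ of height $M+1$, gives $F_{N-|t|,M}\leq e^{-cN}$. The last fraction thus tends to $1$ by Lemma \ref{lem:size}. Let $\epsilon\to0$ and apply Lemma \ref{lem:crit}.
\end{proof}

\begin{cor}\label{cor:regular}
Let $p$ be any offspring distribution with mean $1$ and $p_1<1$.
\begin{itemize}
\item[a)] If $f_N=f>0$ and $f(h+1)/f(h)\to1$, then $\mu_N\to\mu$. This includes $(h+1)^\alpha$ for all real $\alpha$, and $e^{\pm h^\beta}$ for $0<\beta<1$.
\item[b)] If $f_N(h)=e^{-\lambda_Nh}$ with real $\lambda_N$, then $\mu_N\to\mu$ if and only if $\lambda_N\to0$.
\end{itemize}
\end{cor}

\begin{proof}
Attaching two trees and $k_*-2$ leaves to a root shows that the sequence $a_n=p_{k_*}p_0^{k_*-2}\,\PP(|T|=n-k_*+1)$, indexed by the multiples of $d$, is supermultiplicative. By Fekete's lemma $a_n^{1/n}$ converges, and the limit is $1$ because $\EE|T|=\infty$. Hence $\PP(|T|=N)=e^{-o(N)}$. In a), and in b) when $\lambda_N\to0$, the values of $f_N$ on $\{0,\dots,N-1\}$ differ by factors $e^{o(N)}$. Theorem \ref{thm:regular} therefore applies after normalisation.

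For the converse in b), take trunks $t,t'$ of equal size and of lengths $1$ and $2$. Let $\cA,\cA'$ be the open and closed sets obtained by grafting on them a tree of height at least $h(t)+h(t')$. Then $\mu_N(\cA')/\mu_N(\cA)=e^{-\lambda_N}w(t')/w(t)$, while $\mu(\cA')/\mu(\cA)=w(t')/w(t)$. So convergence forces $\lambda_N\to0$.
\end{proof}

We now come to arbitrary weights, starting with those that prescribe the height.

\begin{prop}\label{prop:fixed}
Assume \eqref{D}. For a sequence of pairs $(N,h)$ with $N\to\infty$ and $Z_{N,h}>0$, the following are equivalent:
\begin{itemize}
\item[a)] $\mu_{N,h}$ converges weakly to $\mu$;
\item[b)] condition \eqref{W} holds;
\item[c)] the sequence is flat.
\end{itemize}
\end{prop}

\begin{proof}
Assume b). For fixed $r\geq1$ and $n\in d\ZZ$, apply Proposition \ref{prop:height} $r$ times, and then Lemma \ref{lem:size}, whose hypothesis holds by Proposition \ref{prop:lower} b). This gives $\liminf Z_{N-n,h-r}/Z_{N,h}\geq1$. Now a) follows from \eqref{eq:trunk} and Lemma \ref{lem:crit}.

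Assume a). Then $h\to\infty$, since $\mu$ is concentrated on infinite trees. For $R\geq1$, choose a multiple $n_R$ of $d$ so large that every multiple of $d$ within distance $R$ of it is the size of a trunk of each length up to $2R+1$. By \eqref{eq:trunk} and Lemma \ref{lem:crit},
\begin{equation}\label{eq:shift}
Z_{N-n_R+n,\,h-R-1+j}/Z_{N,h}\to1\qquad\text{for }n\in d\ZZ,\ |n|\leq R,\ |j|\leq R.
\end{equation}
Letting $R\to\infty$ slowly enough, we obtain a flat sequence $(N',h')=(N-n_R,h-R-1)$ with $N'/N\to1$ and $h'/h\to1$. It satisfies \eqref{W} by Proposition \ref{prop:flat}. Since $Q_h\leq Q_{h'}$, so does $(N,h)$.

Proposition \ref{prop:flat} also shows that c) implies b). Conversely, if b) holds, it holds for $(N+n_R,h+R+1)$ for each fixed $R$. Applying \eqref{eq:shift} to these sequences gives c).
\end{proof}

The measure $\mu_N$ is a mixture of the measures $\mu_{N,h}$. Write $H$ for the height of a tree with law $\mu_N$. The next lemma shows that $\mu$ cannot arise by averaging over heights that behave differently.

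\begin{lem}\label{lem:mix}
We have $\mu_N\to\mu$ if and only if $\mu_{N,H}(\cB)\to\mu(\cB)$ in probability for every ball $\cB$.
\end{lem}

\begin{proof}
Sufficiency follows by taking expectations. Suppose that $\mu_N\to\mu$ but the condition fails for $\cB$. Then there are $\epsilon>0$ and, along a subsequence, sets $I_N$ of heights with $\mu_N(h(T)\in I_N)\geq\epsilon$, on which $\mu_{N,h}(\cB)-\mu(\cB)$ has a fixed sign and modulus at least $\epsilon$. The measures $\nu_N=\mu_N(\,\cdot\mid h(T)\in I_N)$ satisfy $\nu_N\leq\mu_N/\epsilon$, so they are tight. A subsequential limit $\nu$ satisfies $\nu\leq\mu/\epsilon$ and $\nu(\cB)\neq\mu(\cB)$.

Let $T_0$ have height $r$. The $\PP$-law of $(|T|,h(T))$ given $B_r(T)=T_0$ depends only on $r$, $G_r(T_0)$ and $|T_0|$. By \eqref{eq:muN} and \eqref{eq:kesten}, the same is true of $\nu_N(B_r(T)=T_0)/\mu(B_r(T)=T_0)$. Hence the density $\varphi_r$ of $\nu$ with respect to $\mu$, on the $\sigma$-algebra generated by $B_r$, is a function of $(G_r,|B_r|)$. By martingale convergence, $\varphi=\limsup_r\varphi_r$ is a version of $d\nu/d\mu$.

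Permuting finitely many blocks of Kesten's tree leaves $(G_r,|B_r|)$ unchanged for all large $r$, and so leaves $\varphi$ unchanged. The blocks are i.i.d., so $\varphi$ is almost surely constant by the Hewitt-Savage zero-one law. Thus $\nu=\mu$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $p$ have mean $1$ and $p_1<1$, and assume \eqref{D}. Let $f_N\geq0$ be arbitrary functions with $Z_N[f_N]>0$. Then $\mu_N$ converges weakly to the law of Kesten's tree if and only if
$$
\frac HN\to0\qquad\text{and}\qquad\frac{NQ_H}{H^2}\to0\qquad\text{in probability}.
$$
In particular, if $p$ has finite variance, the necessary and sufficient condition is
$$N^{1/3}\ll H\ll N\qquad\text{in probability}.$$
If \eqref{eq:stable} holds and $\Lambda$ has a finite positive limit at $0$, it is $N^{\frac{\gamma-1}{2\gamma-1}}\ll H\ll N$ in probability.
\end{thm}

\begin{proof}
Enumerate the balls as $\cB_1,\cB_2,\dots$, and set
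$$\rho(N,h)=\sum_i2^{-i}|\mu_{N,h}(\cB_i)-\mu(\cB_i)|,\qquad\eta(N,h)=\frac hN+\frac{NQ_h}{h^2}.$$
By Proposition \ref{prop:fixed}, $\rho$ and $\eta$ tend to $0$ along the same sequences. So for every $\epsilon>0$ there is $\epsilon'>0$ such that, for large $N$, if either is below $\epsilon'$ then the other is below $\epsilon$. Hence $\eta(N,H)\to0$ in probability if and only if $\rho(N,H)\to0$ in probability. By Lemma \ref{lem:mix}, the latter is equivalent to $\mu_N\to\mu$. The special cases follow from the asymptotics of $Q_m$ quoted in section \ref{sec:2}.
\end{proof}

\section{Concluding remarks}\label{sec:5}

For $p_k=2^{-k-1}$, Corollary \ref{cor:regular} contains the local limit theorem of \cite{DU1} and the case $\lambda_N\to0$ of the one in \cite{ACMU}, which it extends to negative $\lambda_N$. Theorem \ref{thm:main} explains the location of the transition found there: by \cite{ACMU}, the height is asymptotic to $(2\pi^2N/\lambda_N)^{1/3}$ when $N^{-1/2}\ll\lambda_N\ll N$, and this lies in the window exactly when $\lambda_N\to0$.

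We have not identified the limits at the two edges of the window. In the geometric case, the trees found in \cite{DU2} are the natural candidates. We also leave open the form of the window when \eqref{D} fails, as well as the case of subcritical distributions that cannot be made critical by exponential tilting, where condensation occurs even without a height weight \cite{J12}.

\section*{Appendix}

\emph{Proof of Proposition \ref{prop:lower}.} All constants below depend only on $p$.

\medskip\noindent\underline{Forests of approximately given size.}\; We claim that for every scale $s$ and integer $k\geq1$ there is $z\leq k$ such that, with probability at least $e^{-Ck}s^{-C}$, a forest of $z$ independent BGW trees has height less than $4s$ and between $akv_s$ and $18kv_s/a$ non-root vertices.

Write $s_0=2^{j_0}$ and $s=2^J$. Put $k_j=\lceil k2^{j-J}\rceil$ for $j_0\leq j\leq J$, and $k_{J+1}=0$. We grow the forest in stages $j=j_0,\dots,J+1$, starting from $z=z_{j_0}=k_{j_0}$ roots. At stage $j$, we require that exactly $k_j$ of the $z_j$ current roots carry a tree in $\cG_{2^j}$, and that the other trees have height less than $2^j$ and total size at most $4z_j2^j$. The vertices $2^j$ generations above the current roots become the $z_{j+1}$ roots of the next stage. By the definition of $\cG_{2^j}$,
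$$ak_j\leq z_{j+1}Q_{2^j}\leq k_j/a,\qquad\text{and so}\qquad k_{j+1}\leq2k_j\leq z_{j+1}.$$
The first stage succeeds with probability at least $(aQ_{s_0})^{k_{j_0}}$. By Lemma \ref{lem:scale}, condition \eqref{D} and $\binom zk\geq(z/k)^k$, stage $j+1$ succeeds with conditional probability at least
$$\tfrac12(a^2\kappa/2)^{2k_j}e^{-2k_j/a}\geq e^{-Ck_j}.$$
Since $\sum_jk_j\leq2k+J+1$, the probability of overall success is as claimed. The height is then less than $\sum_{j\leq J+1}2^j\leq4s$. Stage $J$ provides at least $akv_s$ non-root vertices, and the total size is at most $\sum_{j\leq J}9k_jv_{2^j}/a\leq18kv_s/a$.

\medskip\noindent\underline{Proof of a).}\; Fix $R_0\geq36v_{s_0}/a$ such that every multiple of $d$ that is at least $R_0/2$ equals $|A|-1$ for some tree $A$. Require that $T$ begin with the smallest complete $k_*$-ary tree having more than $C_0(K+\log N)$ top vertices, where $C_0$ is chosen below. For large $N$, this base has size at most $N/2$ and height at most $\log_2N\leq h/2$. Its top vertices carry independent BGW trees, which we examine from left to right.

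Let $R$ be the number of vertices still missing to reach size $N$. It is always a multiple of $d$. While $R\geq R_0$, let $s$ be the largest scale with $s\leq h/8$ and $36v_s/a\leq R$, and let $k=\lfloor aR/(36v_s)\rfloor$. Require that the next unused top vertices carry a forest as constructed above. This adds between $a^2R/72$ and $R/2$ vertices. Thus $R$ decreases geometrically, and there are $O(\log N)$ rounds.

Maximality of $s$ and \eqref{eq:Dcons} give $k\leq C(1+R/v_h)$. The values of $k$ therefore sum to at most $C_0(K+\log N)-1$ for a suitable constant $C_0$, so we never run out of top vertices. At the end $R_0/2\leq R<R_0$. We require the next top vertex to carry a tree of size $R+1$, and all remaining ones to be leaves. The resulting tree has size $N$ and height at most $h$. The base, the last tree and the unused top vertices together cost a factor at least $e^{-C(K+\log N)}$, and each round costs a factor at least $e^{-Ck}N^{-C}$. This proves a).

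\medskip\noindent\underline{Trees of given height.}\; Cutting a tree in $\cR_s$ at its leftmost vertex of height $s$ leaves a trunk of length $s$, height less than $2s$ and size at most $5v_s/a$. By Lemma \ref{lem:scale} c), such trunks have total weight at least $cQ_s$.

Fix a scale $s$. We build a tree of height exactly $n\geq1$ by stacking these trunks. While the remaining height $n'$ is at least $2s_0$, use a trunk whose length $s'$ is the largest scale not exceeding $\min(s,n'/2)$, and reduce $n'$ by $s'$. Finish with a fixed tree of the remaining height. At most $n/s$ trunks have $s'=s$, and $O(\log s)$ trunks have $s'<s$. Each has size at most $5s'/(aQ_s)$. Each is also lower than the remaining height, so the marked leaves are ancestors of all highest vertices, and different choices give different trees. Hence
\begin{equation}\label{eq:tall}
\PP\big(h(T)=n,\ |T|\leq Cn/Q_s\big)\geq(cQ_s)^{C(n/s+\log s)}\geq\exp\Big(-C\Big(\frac{n\log s}s+\log^2s\Big)\Big).
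\end{equation}

\medskip\noindent\underline{Proof of b).}\; Let the root have $k_*$ children. Let the first carry a tree of height $h-1$, let the second carry a tree of height at most $h-1$, and let the others be leaves. Under \eqref{W}, part a) applies to the second tree and gives
$$
Z_{N,h}\geq c\sum_{n\leq N/2}Z_{n,h-1}F_{N-n-k_*+1,h-1}\geq e^{-C(K+\log^2N)}\,\PP\big(h(T)=h-1,\ |T|\leq N/2\big).
$$
Here $K+\log^2N=o(h)$. Since $h/N\to0$, we may use \eqref{eq:tall} with any fixed scale $s$. This gives $\limsup(-h^{-1}\log Z_{N,h})\leq C(\log s)/s$, and letting $s\to\infty$ proves that $Z_{N,h}=e^{-o(h)}$.

If $K\geq\sqrt h$, use instead the scale $s\in(h/2,h]$. Then $Ch/Q_s\leq Cv_h\leq N/2$ for large $N$, and $\log^2N=o(K)$. Hence $Z_{N,h}\geq e^{-CK}$. \qed

\end{document}
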